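\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[cal=cm,scr=euler]{mathalfa}
\usepackage{hyperref}

\newcommand{\W}{\mathscr{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ULC}{ULC}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Ultra log-concavity under Hadamard products]{Ultra log-concavity under Hadamard products:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"and\'en, Ferroni and Jochemko (2024) used Lorentzian polynomials to show that Hadamard products of generating functions of polynomial sequences preserve ultra log-concavity of the numerators. We give a short elementary proof of their theorem. We write the ratio of consecutive normalized coefficients as the average of a decreasing function divided by the average of an increasing function, and compare successive averages by a coupling.
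\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent The \emph{Hadamard product} of two power series $\sum_{t\geq 0} f_t\,x^t$ and $\sum_{t\geq 0} g_t\,x^t$ is their termwise product $\sum_{t\geq 0} f_tg_t\,x^t$. We are concerned with series whose coefficients are the values of a nonzero polynomial $p\in\mathbb{R}[t]$. Such a series has the form
\[
\sum_{t\geq 0}p(t)\,x^t=\frac{\W(p)(x)}{(1-x)^{\deg p+1}}
\]
for a polynomial $\W(p)$ of degree at most $\deg p$, and the Hadamard product of the series of $p$ and $q$ has numerator $\W(pq)$. For instance, if $p$ and $q$ are the Ehrhart polynomials of lattice polytopes $P$ and $Q$, then $\W(p)$, $\W(q)$ and $\W(pq)$ are the $h^*$-polynomials of $P$, $Q$ and $P\times Q$.

One would like to know which properties $\W(pq)$ inherits from $\W(p)$ and $\W(q)$. Wagner~\cite{wagner} showed that having only nonpositive real zeros is one of them. By Newton's inequalities, a polynomial of degree at most $d$ with nonnegative coefficients and only real zeros satisfies the following weaker condition. We say that
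\[
\sum_{i=0}^d\binom di w_i\,x^i
\]
belongs to $\ULC(d)$ if the sequence $w_0,\dots,w_d$ is nonnegative, is \emph{log-concave} (that is, $w_i^2\geq w_{i-1}w_{i+1}$ for $0<i<d$), and has \emph{no internal zeros} (that is, its nonzero terms are consecutive). Such polynomials are called \emph{ultra log-concave of order $d$}; see~\cite{liggett}. Br\"and\'en, Ferroni and Jochemko proved that this property is inherited as well.

\begin{theorem}[{\cite[Theorem~1.2]{BFJ}}]\label{thm:main}
If $\W(p)\in\ULC(\deg p)$ and $\W(q)\in\ULC(\deg q)$, then $\W(pq)\in\ULC(\deg p+\deg q)$.
\end{theorem}

Their proof, which is the only one we are aware of, obtains the homogenization of $\W(pq)$ as a coefficient of a Lorentzian polynomial in three variables. The inequalities then come from three results of Br\"and\'en and Huh~\cite[Theorem~2.10, Corollary~2.32, Theorem~3.4]{BH}. These state that the Lorentzian property survives nonnegative linear substitutions, products, and all homogeneous linear operators that preserve stability and nonnegativity of coefficients.

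We prove Theorem~\ref{thm:main} directly from the definition. No stable or Lorentzian polynomials appear, and no theorem about log-concavity is assumed. Apart from calculus, the only fact that we quote is the convergence of a finite Markov chain with positive transition probabilities.

The idea is as follows. Let $n=\deg p+\deg q$, and let $\binom ni w_i$ be the coefficient of $x^i$ in $\W(pq)$. This coefficient is a sum over quadruples of integers with total $n$. Passing to quadruples with total $n-1$ gives
\[
\frac{w_{i+1}}{w_i}=\frac{\E_i\,\rho}{\E_i\,\sigma},
\]
where $\E_i$ is a weighted average over the $i$-th rank of a poset, and $\rho$ and $\sigma$ are explicit functions on that poset. By inspection, $\rho$ is decreasing and $\sigma$ is increasing. A coupling shows that their averages behave in the same way as $i$ grows, so $w_{i+1}/w_i$ decreases.

The tools are classical. Lemma~\ref{lem:efron} is the discrete two-variable case of Efron's monotonicity theorem~\cite{efron}, and the comparison of two measures by coupled Markov chains is Holley's method~\cite{holley}. Saumard and Wellner~\cite{SW} deduce the preservation of log-concavity under convolution from Efron's theorem by writing a logarithmic derivative as a conditional expectation, and our argument follows that pattern. The closest work on Hadamard products is that of Liu and Mao~\cite{LM}, who proved the analog of Theorem~\ref{thm:main} for ordinary log-concavity and thereby answered \cite[Question~6.1]{BFJ}. They too compare the coefficients of $\W(pq)$ with neighboring entries of a larger array. Their array is different from ours, and is studied through total positivity and Bernstein polynomials. The new steps here are Lemmas~\ref{lem:ratio} and~\ref{lem:monotone}.

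\subsection*{Outline}
Section~\ref{sec:ulc} contains the proof of Theorem~\ref{thm:main}, including proofs of the two known lemmas that it uses. In Section~\ref{sec:final} we comment on the scope of the argument.

\section{Ultra log-concavity}\label{sec:ulc}

\noindent We start with some remarks on log-concave sequences. The words increasing and decreasing are always meant in the weak sense.

A positive sequence is log-concave exactly when its consecutive ratios decrease. Thus binomial coefficients and positive affine functions give log-concave sequences, and termwise products of positive log-concave sequences are log-concave. A finite nonnegative sequence, extended by zeros, is log-concave with no internal zeros if and only if
\begin{equation}\label{eq:lc}
w_r\,w_{s+1}\leq w_{r+1}\,w_s\qquad\text{for all } r<s.
\end{equation}
Indeed, \eqref{eq:lc} forbids $w_{r+1}=0$ when $w_rw_{s+1}>0$, and on an interval of positive terms it says that the ratios decrease.

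\begin{lemma}[Efron~\cite{efron}]\label{lem:efron}
Let $\alpha_0,\dots,\alpha_a$ and $\beta_0,\dots,\beta_b$ be positive log-concave sequences. Let $\nu_i$ be the probability distribution proportional to $\alpha_k\beta_j$ on the pairs $(k,j)$ with $k+j=i$. For $0\leq i<a+b$, there are random pairs $(K,J)$ and $(K',J')$ with distributions $\nu_i$ and $\nu_{i+1}$ such that $K\leq K'$ and $J\leq J'$.
\end{lemma}

\begin{proof}
Let $F$ and $G$ be the distribution functions of the first coordinate under $\nu_i$ and $\nu_{i+1}$. For $k<k'$, inequality~\eqref{eq:lc} gives
\[
(\alpha_{k'}\beta_{i-k'})(\alpha_k\beta_{i+1-k})\leq(\alpha_{k'}\beta_{i+1-k'})(\alpha_k\beta_{i-k}).
\]
Summing over $k\leq t<k'$ and normalizing, we get $(1-F(t))\,G(t)\leq(1-G(t))\,F(t)$, that is, $G(t)\leq F(t)$. The same inequality for the second coordinate, taken at $i-t-1$, reads $1-G(t+1)\leq 1-F(t)$. Hence
\[
G(t)\leq F(t)\leq G(t+1)\qquad\text{for all } t\in\mathbb{Z}.
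\]
Take $U$ uniform in $(0,1)$, and let $K$ and $K'$ be the least integers with $F(K)\geq U$ and $G(K')\geq U$. Then $K\leq K'\leq K+1$, so we may put $J=i-K$ and $J'=i+1-K'$.
\end{proof}

We now turn to the Hadamard product. Let $a=\deg p$, $b=\deg q$ and $n=a+b$, and write
\[
\W(p)=\sum_{k=0}^a\binom ak u_k\,x^k,\qquad
\W(q)=\sum_{\ell=0}^b\binom b\ell v_\ell\,x^{b-\ell},\qquad
\W(pq)=\sum_{i=0}^n c_i\,x^i.
\]
The coefficients of $\W(q)$ are listed backwards, which does not affect log-concavity. For integers $0\leq k,m\leq a$ and $0\leq j,\ell\leq b$, define
\[
\mu(k,j,\ell,m)=u_k\,v_\ell\binom ak\binom bj\binom b\ell\binom am\frac{(n-k-\ell)!\,(n-j-m)!}{a!\,b!},
\]
and let $\mu=0$ outside this box. This weight is invariant under the exchange
\begin{equation}\label{eq:symmetry}
(a,u,k,j)\longleftrightarrow(b,v,\ell,m).
\end{equation}
The next lemma is a rewriting of a known formula; see \cite{FK} and \cite[Lemmas~2.3 and~2.4]{BFJ}.

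\begin{lemma}\label{lem:coefficients}
For $0\leq i\leq n$,
\[
c_i=\sum_{k+j=i}\ \sum_{\ell+m=n-i}\mu(k,j,\ell,m).
\]
\end{lemma}

\begin{proof}
Since $\sum_{t\geq0}\binom{t+a-k}{a}x^t=x^k/(1-x)^{a+1}$, we have $p(t)=\sum_k\binom ak u_k\binom{t+a-k}{a}$, and likewise $q(t)=\sum_\ell\binom b\ell v_\ell\binom{t+\ell}{b}$. Now $\binom{t+\ell}{b}x^t$ is the coefficient of $y^b$ in $x^{b-\ell}(x+y)^{t+\ell}$. For $0<x<1$, the substitution $y=(1-x)z/(1+z)$ therefore gives
\begin{align*}
\sum_{t\geq0}\binom{t+a-k}{a}\binom{t+\ell}{b}x^t
&=x^{b-\ell}\Res_{y=0}\frac{(x+y)^{k+\ell}}{(1-x-y)^{a+1}}\,\frac{dy}{y^{b+1}}\\
&=\frac{x^{b-\ell}}{(1-x)^{n+1}}\Res_{z=0}\,(1+z)^{n-k-\ell}(x+z)^{k+\ell}\,\frac{dz}{z^{b+1}}\\
&=\frac{1}{(1-x)^{n+1}}\sum_{j=0}^b\binom{n-k-\ell}{j}\binom{k+\ell}{b-j}x^{k+j}.
\end{align*}
Put $m=n-k-\ell-j$. The last product of binomial coefficients equals
\[
\frac{(n-k-\ell)!}{j!\,m!}\cdot\frac{(n-j-m)!}{(b-j)!\,(a-m)!}
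\]
if $0\leq m\leq a$, and vanishes otherwise. Multiply by $\binom ak\binom b\ell u_kv_\ell$ and sum over $k$ and~$\ell$.
\end{proof}

For the next two lemmas, assume that $n\geq1$ and that $u_0,\dots,u_a$ and $v_0,\dots,v_b$ are \emph{positive} and log-concave. Set $u_{a+1}=v_{b+1}=0$. Let $\Omega$ be the set of points of the box with $k+j+\ell+m=n-1$, partially ordered by
\[
(k,j,\ell,m)\preceq(k',j',\ell',m')\iff k\leq k',\quad j\leq j',\quad \ell\geq\ell',\quad m\geq m'.
\]
For $0\leq i\leq n-1$, let $\Omega_i\subseteq\Omega$ be the nonempty set on which $k+j=i$. Let $\PP_i$ be the probability distribution on $\Omega_i$ proportional to $\mu$, and let $\E_i$ denote expectation under $\PP_i$. Finally, define nonnegative functions on $\Omega$ by
\begin{align*}
\rho&=\frac{u_{k+1}}{u_k}\cdot\frac{a-k}{(a-k)+(b-\ell)}+\frac{b-j}{(b-j)+(a-m)},\\[2pt]
\sigma&=\frac{v_{\ell+1}}{v_\ell}\cdot\frac{b-\ell}{(a-k)+(b-\ell)}+\frac{a-m}{(b-j)+(a-m)}.
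\end{align*}
The denominators are positive, because on $\Omega$ we have
\begin{equation}\label{eq:complement}
n-k-\ell=j+m+1\qquad\text{and}\qquad n-j-m=k+\ell+1.
\end{equation}

\begin{lemma}\label{lem:ratio}
The function $\rho$ is decreasing, the function $\sigma$ is increasing, and
\[
\frac{(i+1)\,c_{i+1}}{(n-i)\,c_i}=\frac{\E_i\,\rho}{\E_i\,\sigma}\qquad\text{for } 0\leq i\leq n-1.
\]
\end{lemma}

\begin{proof}
As we move up in $\Omega$, the quantities $a-k$, $b-j$ and $u_{k+1}/u_k$ decrease, while $b-\ell$, $a-m$ and $v_{\ell+1}/v_\ell$ increase. This proves the first two claims. Since $(k+1)\binom a{k+1}=(a-k)\binom ak$ and $(j+1)\binom b{j+1}=(b-j)\binom bj$, at each point of $\Omega$ we have
\[
\rho\,\mu=(k+1)\,\mu(k+1,j,\ell,m)+(j+1)\,\mu(k,j+1,\ell,m).
\]
Sum this over $\Omega_i$. On the right, each term $\mu(k,j,\ell,m)$ of the formula for $c_{i+1}$ in Lemma~\ref{lem:coefficients} receives the total coefficient $k+j=i+1$. Hence $\sum_{\Omega_i}\rho\,\mu=(i+1)\,c_{i+1}$. Raising $\ell$ and $m$ instead gives $\sum_{\Omega_i}\sigma\mu=(n-i)\,c_i$. This is positive by Lemma~\ref{lem:coefficients}, so we may divide.
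\end{proof}

It remains to compare the averages over consecutive ranks.

\begin{lemma}\label{lem:monotone}
If $h:\Omega\to\mathbb{R}$ is increasing, then $\E_i\,h\leq\E_{i+1}\,h$ for $0\leq i\leq n-2$.
\end{lemma}

\begin{proof}
Consider the Markov chain on $\Omega_i$ in which one step consists of two moves. First we resample $(k,j)$ from $\PP_i$ conditioned on $(\ell,m)$, and then we resample $(\ell,m)$ from $\PP_i$ conditioned on $(k,j)$. Both moves preserve $\PP_i$. All transition probabilities of a step are positive, since $\Omega_i$ is the Cartesian product of a set of pairs $(k,j)$ and a set of pairs $(\ell,m)$. A finite Markov chain with positive transition probabilities converges to its stationary distribution from any starting point \cite[Theorem~4.9]{LP}, so this chain converges to $\PP_i$.

Start the chains on $\Omega_i$ and $\Omega_{i+1}$ at points $\omega\preceq\omega'$. Such points exist, since at any $\omega\in\Omega_i$ we can raise one of $k,j$ and lower one of $\ell,m$. It suffices to couple the moves so that $\omega\preceq\omega'$ persists. Then $h(\omega)\leq h(\omega')$ at all times, and the lemma follows by taking expectations and passing to the limit.

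Consider the first move. Since $\omega\preceq\omega'$, the two points have either the same $\ell$ or the same~$m$. If they have the same $\ell$, we use~\eqref{eq:complement} to replace $(n-j-m)!$ in $\mu$ by $(k+\ell+1)!$. Both conditional distributions of $(k,j)$ are then proportional to $\alpha_k\beta_j$, where
\begin{equation}\label{eq:alpha}
\alpha_k=u_k\,\frac{(n-k-\ell)!}{(a-k)!}\,\frac{(k+\ell+1)!}{k!},\qquad \beta_j=\binom bj.
\end{equation}
If they have the same $m$, we replace $(n-k-\ell)!$ by $(j+m+1)!$, and the same holds with
\[
\alpha_k=u_k\binom ak,\qquad \beta_j=\frac{(n-j-m)!}{(b-j)!}\,\frac{(j+m+1)!}{j!}.
\]
Each of the four quotients of factorials is a product of positive affine functions of $k$ or of~$j$. For example, the first is $\prod_{s=1}^{b-\ell}(a-k+s)$. So $\alpha$ and $\beta$ are log-concave in both cases, and the two conditional distributions are the $\nu_i$ and $\nu_{i+1}$ of Lemma~\ref{lem:efron}. That lemma provides the required coupling.

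The exchange~\eqref{eq:symmetry} preserves $\mu$, reverses $\preceq$, and interchanges the two moves. Hence the same argument, with the roles of $\omega$ and $\omega'$ swapped, applies to the second move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=0$ is trivial, so let $n\geq 1$ and put $w_i=c_i/\binom ni$. Suppose first that $u$ and $v$ are positive. Then all $w_i$ are positive, and Lemma~\ref{lem:ratio} gives
\[
\frac{w_{i+1}}{w_i}=\frac{\E_i\,\rho}{\E_i\,\sigma}.
\]
By Lemma~\ref{lem:monotone}, applied to $-\rho$ and to $\sigma$, the numerator decreases with $i$ and the denominator increases. Thus $w$ satisfies~\eqref{eq:lc}.

In general, the positive terms of $u$ are $u_r,\dots,u_s$ for some $r\leq s$. Replace $u_k$ by $\varepsilon^{r-k}u_r$ for $0\leq k<r$ and by $\varepsilon^{k-s}u_s$ for $s<k\leq a$, and treat $v$ in the same way. For small $\varepsilon>0$ the new sequences are positive and log-concave, so the previous case applies. By Lemma~\ref{lem:coefficients}, $w$ depends continuously on $u$ and $v$. Letting $\varepsilon\to0$, we see that $w$ is nonnegative and satisfies~\eqref{eq:lc}. It is therefore log-concave with no internal zeros, that is, $\W(pq)\in\ULC(n)$.
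\end{proof}

\begin{example}
Let $p=2t^2+2t+1$ and $q=2t+1$. Then $\W(p)=(1+x)^2$, $\W(q)=1+x$, and $\W(pq)=1+11x+11x^2+x^3$. For $i=0,1,2$, the averages $\E_i\,\rho$ are $\frac{11}{7},1,\frac37$ and the averages $\E_i\,\sigma$ are $\frac37,1,\frac{11}{7}$. Their quotients $\frac{11}{3},1,\frac{3}{11}$ are the consecutive ratios of $w=(1,\frac{11}{3},\frac{11}{3},1)$.
\end{example}

\section{Final remarks}\label{sec:final}

\noindent The absence of internal zeros in $\W(p)$ and $\W(q)$ was used only to approximate $u$ and $v$ by positive log-concave sequences. By \cite[Example~2.7]{BFJ}, this hypothesis cannot be dropped.

Formula~\eqref{eq:alpha} explains why ultra log-concavity suits the Hadamard product. The factor $(n-k-\ell)!\,(k+\ell+1)!$ is log-convex in $k$, but becomes log-concave when multiplied by $\binom ak$, and the hypothesis on $\W(p)$ supplies exactly this binomial coefficient. Ordinary log-concavity does not supply it, so the argument does not recover the theorem of Liu and Mao~\cite{LM}. Nor does it locate zeros: the proof in~\cite{BFJ} yields Wagner's theorem along with Theorem~\ref{thm:main}, whereas ours concerns only the latter.

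\end{document}
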